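# Sanov's theorem in Hellinger distance and optimal moderate deviations for estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delta method gives the moderate deviations of smooth functionals of the empirical measure, but it does not tell how small the error probabilities of an estimator can be. We answer this question for every dominated i.i.d. model, without differentiability or moment conditions, at error probabilities $e^{-t}$ with $D\ll t\lesssim n$, where $D$ is the Hellinger metric dimension of the model. The main result is a density estimator that obeys Sanov's bound in Hellinger distance, with the exact exponent, on all these scales at once. It follows that an estimator with prescribed tail exponents exists if and only if a functional with these Sanov rates exists. It also follows that the minimax confidence radius of any parameter in a Hilbert space is given asymptotically by a deterministic modulus. The restriction $t\gg D$ cannot be removed. As applications, we attain the information bound in the whole moderate deviation zone of regular parametric models, and in Bahadur's sense in totally bounded semiparametric models. Hoeffding's optimal test is extended to arbitrary models.

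*AMS subject classifications.* Primary 60F10, 62G20; secondary 62C20, 62F12.

*Key words.* Bahadur efficiency, contraction principle, Hellinger distance, hypothesis testing, large deviations, metric dimension, moderate deviations.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent with a common law $P$ in a model $\mathcal P$, and let $T_n$ estimate a parameter $\theta(P)$. The accuracy of $T_n$ at radius $r$ is measured by the exponent $t$ in
$$P^n(|T_n-\theta(P)|>r)=e^{-t}.$$
Central limit theorems concern bounded $t$, large deviation results concern $t$ of order $n$, and moderate deviation results concern the zone $1\ll t\ll n$. In each zone one wants to know the exponent of a given estimator, and the largest exponent that any estimator can have.

The second question goes back to Bahadur (1960), who bounded the exponent by a Kullback–Leibler number. Attainment has been studied under various structural assumptions. For large deviations in parametric models, see Sievers (1978), Fu (1982) and Kester and Kallenberg (1986); the last paper shows that Bahadur's bound is in general not attained in curved exponential families. Shen (2001) gave sufficient conditions for local optimality of sieve maximum likelihood. Puhalskii and Spokoiny (1998) developed a minimax theory for experiments that satisfy a large deviation principle, and Ermakov (2003, 2025) proved information bounds in the moderate zone. For bounds based on two-point tests, see Donoho and Liu (1991) and Juditsky and Nemirovski (2009) on linear functionals, and Compton and Valiant (2025) on location. For heavy-tailed means, see van Parys and Zwart (2026).

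For the first question, Gao and Zhao (2011) proved an extended contraction principle and a delta method, which carry moderate deviations from the empirical process to its Hadamard differentiable functionals. Two restrictions come with this approach. The functional must be smooth in a norm in which the empirical measure converges, and unbounded estimating functions must satisfy a tail condition that becomes stronger as $t$ grows. Nonregular problems need separate arguments, as in Gao, Xiong and Zhao (2018).

Sanov's theorem suggests an answer without such restrictions. A sample from $P$ looks like a sample from $Q$ with probability about $e^{-nK(Q,P)}$, where $K$ is the relative entropy. Designing an estimator should therefore amount to choosing a value $\Phi(Q)$ for each $Q$. The difficulty is to find a statistic that can play the part of $Q$. The empirical measure has the right exponent, but it is singular with respect to every continuous law. The estimators of Le Cam (1973), Birgé (2006) and Baraud, Birgé and Sart (2017) converge in Hellinger distance in very general models, but their deviation bounds lose a constant factor in the exponent. For questions of efficiency, that factor is what has to be determined.

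We construct a statistic with both properties. Section 2 gives an exact inequality for finite models and states the general theorem, which is proved in the Appendix. Section 3 deduces a contraction principle that needs no continuity, its converse, and a formula for the minimax confidence radius. Section 4 gives efficient moderate deviations in semiparametric, parametric and nonregular models. Section 5 treats composite hypothesis testing, and Section 6 discusses the limits of the method.

## 2. A Sanov theorem in Hellinger distance

We begin with notation. Let $\mathcal M$ be the set of laws that have a density with respect to a fixed $\sigma$-finite measure $\mu$, and let $\mathcal P\subset\mathcal M$. Densities are written in lower case, and integrals are against $\mu$ unless another measure is shown. Put
$$H^2(Q,P)=\int(\sqrt q-\sqrt p)^2,\qquad K(Q,P)=\int q\log\frac qp ,$$
and recall that $H^2\le\min(K,2)$. For an integer $k\ge2$, define
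$$\rho(P_1,\dots,P_k)=\int(p_1\cdots p_k)^{1/k},\qquad R_k(Q,P)=-k\log\int q^{1-1/k}p^{1/k}.$$
Thus $\rho$ is the affinity of Matusita (1967), and $R_k$ is the Rényi divergence of order $1-1/k$, which increases to $K$ as $k\to\infty$.

The following lemma turns inequalities about $k$-tuples into a single law.

**Lemma 2.1.** *Let $P_1,\dots,P_N\in\mathcal M$ and $u_1,\dots,u_N\in\mathbb R$. Suppose that*
$$\frac1k\sum_{j=1}^k u_{i_j}\ge-\log\rho(P_{i_1},\dots,P_{i_k})\tag{2.1}$$
*for all $i_1,\dots,i_k$, repetitions allowed. Then there is $Q\in\mathcal M$, depending measurably on $u$, such that $R_k(Q,P_i)\le u_i$ for all $i$.*

*Proof.* Put $c_i=e^{-u_i/k}$, and $v_w=\sum_iw_ip_i^{1/k}$ for $w\in[0,\infty)^N$. Expanding both $k$th powers and using (2.1) term by term, we get
$$\Big(\sum_iw_ic_i\Big)^k\le\int v_w^k.\tag{2.2}$$
The convex function $k^{-1}\int v_w^k-\sum_iw_ic_i$ tends to infinity with $|w|$, because $\int v_w^k\ge\sum_iw_i^k$. Let $w$ be its minimizer of least norm, and write $v=v_w$. The first-order conditions are
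$$\int v^{k-1}p_i^{1/k}\ge c_i\quad\text{for all }i,\qquad \int v^k=\sum_iw_ic_i .$$
The inequalities show that $v\ne0$. The equality and (2.2) give $\int v^k\le1$. Hence $q=v^k/\int v^k$ satisfies $\int q^{1-1/k}p_i^{1/k}\ge c_i$ for all $i$. ∎

**Theorem 2.1 (Finite models).** *Let $\mathcal P=\{P_1,\dots,P_N\}$, and let $\pi_i>0$ with $\sum_i\pi_i=1$. For every $n\ge1$ and $k\ge2$ there is an estimator $\hat Q$ with values in $\mathcal M$ such that*
$$E_{P_i}\exp\{nR_k(\hat Q,P_i)\}\le\pi_i^{-(k-1)},\qquad i=1,\dots,N.\tag{2.3}$$

*Proof.* Write $\ell(Q)=\prod_{s\le n}q(X_s)$. For a tuple with $\rho>0$, let $G_{i_1\dots i_k}$ have density $(p_{i_1}\cdots p_{i_k})^{1/k}/\rho$. Let $J=\{i:\ell(P_i)>0\}$. Almost surely, $J$ contains the true index and every tuple from $J$ has $\rho>0$. For $i\in J$, set
$$W_i=\max_{i_2,\dots,i_k\in J}\pi_{i_2}\cdots\pi_{i_k}\frac{\ell(G_{i\,i_2\dots i_k})}{\ell(P_i)},\qquad nu_i=\log W_i-(k-1)\log\pi_i .$$
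Bounding the maximum by the sum gives $E_{P_i}W_i\le1$.

Given a tuple from $J$, bound each $W_{i_j}$ from below by the term belonging to that tuple. The weights cancel, and
$$\frac nk\sum_ju_{i_j}\ge\frac1k\sum_j\log\frac{\ell(G_{i_1\dots i_k})}{\ell(P_{i_j})}=-n\log\rho(P_{i_1},\dots,P_{i_k}).$$
Lemma 2.1 provides $\hat Q$ with $R_k(\hat Q,P_i)\le u_i$ for all $i\in J$, which proves (2.3). ∎

**Remark 2.1.** (1) The deviation inequalities for minimum complexity estimators [Barron and Cover (1991), Zhang (2006)] control $-\log\int \hat q^{\alpha}p^{1-\alpha}$. For two normal laws with equal variance, this is at most $K/4$. An estimator with values in the model cannot do better in general, since $K/4$ is the best exponent for deciding between two such laws. To reach $K$, the estimator has to leave the model.

(2) The power $k-1$ in (2.3) is best possible. Let $z=\sqrt{2\log N}$ and $P_i=\mathcal N(kze_i/\sqrt n,I_N)$, where $N\to\infty$ and $n/\log N\to\infty$. For any $Q$ and any set $J$ of $m>k^2$ indices, Hölder's inequality gives
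$$\min_{i\in J}e^{-R_k(Q,P_i)}\le\int\Big(\frac1m\sum_{i\in J}p_i^{1/k}\Big)^k\le\frac{k^2}m+\Big(1-\frac{k^2}m\Big)e^{-k(k-1)z^2/(2n)} .$$
Under $\mathcal N(0,I_N)^n$, with probability tending to one, $m$ of the likelihood ratios of the $P_i^n$ exceed $\exp\{(k-k^2/2-o(1))z^2\}$. Applying the display to these indices shows that every estimator has $\sum_iE_{P_i}e^{nR_k(\hat Q,P_i)}\ge N^{k-O(1/m)-o(1)}$.

(3) Expanding a $k$th power into affinities is familiar from list decoding [Gallager (1968)]. Convex duality was used to construct estimators outside the model by Bousquet, Kane and Moran (2019), for approximation in total variation.

For infinite models we use a metric dimension in the style of Le Cam (1973) and Birgé (2006). Let $D\ge1$ and $\varepsilon=\sqrt{D/n}$. We say that $\mathcal P$ has *dimension at most $D$* at sample size $n$ if there is a finite set $\mathcal S\subset\mathcal M$ such that each $P\in\mathcal P$ is within Hellinger distance $\varepsilon$ of $\mathcal S$, and
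$$\#\{S'\in\mathcal S:H(S,S')\le x\varepsilon\}\le x^D\qquad\text{for all }S\in\mathcal S,\ x\ge2.\tag{2.4}$$

If $H(P_\vartheta,P_{\vartheta'})\asymp|\vartheta-\vartheta'|^\beta$ on a bounded Euclidean parameter set, a volume comparison shows that $D$ can be taken independent of $n$. If $\mathcal P$ is covered by $2^{n\varepsilon^2}$ balls of radius $\varepsilon\ge n^{-1/2}$, one can take $D=n\varepsilon^2$. In particular, every totally bounded model has dimension $o(n)$. For normal location mixtures with mixing law on a fixed compact interval, $D=O(\log^2n)$ [Ghosal and van der Vaart (2001)].

Relative entropy is not continuous in Hellinger distance, so we regularize it. For $\lambda\ge1$, let
$$K_\lambda(Q,P)=\inf_{G\in\mathcal M}\{K(G,P)+\lambda H^2(G,Q)\}.$$
This is nondecreasing in $\lambda$ and continuous in $Q$. Moreover,
$$\tfrac12H^2\le K_\lambda\le2\lambda,\qquad K_{k-1}\le R_k.\tag{2.5}$$
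The first bound is the triangle inequality, and the second follows by taking $G=P$. For the third, take $g\propto q^{1-1/k}p^{1/k}$, for which $K(G,P)+(k-1)K(G,Q)=R_k(Q,P)$.

**Theorem 2.2 (Sanov's theorem in Hellinger distance).** *There are constants $C_\lambda$, depending only on $\lambda\ge1$, with the following property. If $\mathcal P$ has dimension at most $D$ at sample size $n$, then there is an estimator $\hat Q_n$ such that, for every $P\in\mathcal P$ and every $t\ge0$, with $P^n$-probability at least $1-e^{-t}$,*
$$nK_\lambda(\hat Q_n,P)\le\Big(1+\frac1\lambda\Big)t+C_\lambda D\qquad\text{for all }\lambda\ge1.\tag{2.6}$$

We prove this in the Appendix.

**Remark 2.2.** (1) The estimator depends on neither $t$ nor $\lambda$. When $t/D\to\infty$, the theorem places $\hat Q_n$ within Hellinger distance $o(\sqrt{t/n})$ of the set $\{Q:K(Q,P)\le(1+o(1))t/n\}$, outside an event of probability $e^{-t}$.

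(2) Pinsker's inequality gives $\sup_A|Q(A)-P(A)|^2\le(\frac12+\frac1\lambda)K_\lambda(Q,P)$. Hence, for each $\eta>0$, with probability at least $1-e^{-t}$,
$$\sup_A|\hat Q_n(A)-P(A)|\le(1+\eta)\sqrt{t/(2n)}+C(\eta)\sqrt{D/n}.$$
So Hoeffding's exponent for the frequency of a single event is attained in total variation.

## 3. A contraction principle without continuity

This section shows that $\hat Q_n$ retains what is needed for optimal estimation at exponents $t\gg D$. Throughout, $\mathcal P$ has dimension at most $D$, and no regularity is imposed on the model or on the parameter.

**Theorem 3.1 (Contraction principle and its converse).** *For $d\ge1$, $\eta\in(0,1)$ and $L\ge1$ there is $C=C(d,\eta,L)$ such that the following holds. Let $(P_i,A_i,t_i)_{i\in I}$ be any family with $P_i\in\mathcal P$, $A_i\subset\mathbb R^d$ compact and convex, and $t_i\in[t,Lt]$, where $CD\le t\le n$. Consider the condition that some map $\Phi:\mathcal M\to\mathbb R^d$ satisfies*
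$$\Phi(Q)\in A_i\quad\text{whenever }nK(Q,P_i)\le t_i.\tag{3.1}$$

(i) *If (3.1) holds, there is an estimator $T_n$, a function of $\hat Q_n$, with $P_i^n(T_n\notin A_i)\le e^{-(1-\eta)t_i}$ for all $i$.*

(ii) *If some estimator $T_n$ has $P_i^n(T_n\notin A_i)\le e^{-(1+\eta)t_i}$ for all $i$, then (3.1) holds.*

The sets and exponents may vary with the law, and a law may occur several times. The theorem therefore applies to adaptive requirements as well as minimax ones.

For the minimax problem we can allow infinite-dimensional parameters. Let $\theta$ be any map from $\mathcal P$ into a separable Hilbert space. Let $\operatorname{rad}B$ be the infimum of the radii of balls containing $B$, and define
$$r_n(t)=\inf\Big\{r\ge0:\ \sup_{P\in\mathcal P}P^n(\|T_n-\theta(P)\|>r)\le e^{-t}\text{ for some }T_n\Big\},$$
$$\omega(s)=\sup_{Q\in\mathcal M}\operatorname{rad}\{\theta(P):P\in\mathcal P,\ K(Q,P)\le s\}.$$

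**Theorem 3.2 (Minimax confidence radius).** *For $\eta\in(0,1)$ and $L\ge1$ there is $C=C(\eta,L)$ such that, for $CD\le t\le Ln$,*
$$(1-\eta)\,\omega\big((1-\eta)t/n\big)\le r_n(t)\le(1+\eta)\,\omega\big((1+\eta)t/n\big).\tag{3.2}$$

The proofs rest on two lemmas.

**Lemma 3.1.** *Let $0\le f\le q$ and $h=\|\sqrt q-\sqrt f\|_2<1$, and let $G$ have density $f/\int f$. Then*
$$\sqrt{K(G,P)}\le\frac{\sqrt{K(Q,P)}+2h}{1-h}.$$

*Proof.* We may assume $K(Q,P)<\infty$. The function $F(x)=x^2\log x^2-x^2+1$ is nonnegative, and $-F'(x)=-4x\log x\le4(1-x)$. Thus, for $0\le x\le y$,
$$F(x)\le F(y)+4(y-x)\{|1-y|+(y-x)\}.$$
Take $x=\sqrt{f/p}$ and $y=\sqrt{q/p}$, and integrate against $P$. By the Cauchy–Schwarz inequality and $H^2\le K$, the integral of the right side is at most $(\sqrt{K(Q,P)}+2h)^2$. The integral of the left side is $aK(G,P)+F(\sqrt a)$, where $a=\int f\ge(1-h)^2$. ∎

**Lemma 3.2.** *For $m\ge2$, $\eta\in(0,1)$ and $L\ge1$ there are $\lambda_0$ and $C$ such that the following holds for all $P_1,\dots,P_m,Q\in\mathcal M$ and $t_1,\dots,t_m\in[t,Lt]$, where $0<t\le n$.*

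(i) *If $\lambda\ge\lambda_0$ and $nK_\lambda(Q,P_i)<t_i$ for all $i$, then some $G$ has $nK(G,P_i)\le(1+\eta)t_i$ for all $i$.*

(ii) *If $t\ge C$, $nK(Q,P_i)\le t_i$ for all $i$, and the events $E_1,\dots,E_m$ cover the sample space, then $P_i^n(E_i)>e^{-(1+\eta)t_i}$ for some $i$.*

*Proof.* (i) Choose $G_i$ with $K(G_i,P_i)+\lambda H^2(G_i,Q)<t_i/n$, and put $f=\min_ig_i$. Then
$$\|\sqrt{g_i}-\sqrt f\|_2^2\le\sum_jH^2(G_i,G_j)\le\frac{4mLt}{\lambda n}\le\frac{4mL}\lambda\min\Big(1,\frac{t_i}n\Big).$$
For large $\lambda$, Lemma 3.1 shows that the normalization of $f$ has the required property.

(ii) Let $\delta=\eta^2/(72m)$, assume $\delta t\ge2$, and put $B=\{q\le e^{\delta t}p_i\text{ for all }i\}$. The function $q\log(q/p_i)-q+p_i$ is nonnegative, and it is at least $(\delta t-1)q$ where $q>e^{\delta t}p_i$. Hence
$$Q(B^c)\le\frac{2mL}{\delta n}\le\frac{2mL}{\delta t}\min\Big(1,\frac{t_i}n\Big).$$
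Let $G=Q(\cdot\mid B)$. For large $t$, Lemma 3.1 gives $nK(G,P_i)\le(1+\eta/3)t_i$, and $Z_i=\log(g/p_i)$ is at most $\delta t+1$. The elementary inequality $z^2\le(2+z_+)(z-1+e^{-z})$ then yields
$$nE_GZ_i^2\le(\delta t+3)\,nK(G,P_i)\le4\delta t_i^2 .$$
By Chebyshev's inequality,
$$G^n\Big(\sum_{s\le n}Z_i(X_s)>(1+2\eta/3)t_i\Big)\le\frac1{2m}.$$
Some $i$ has $G^n(E_i)\ge1/m$. For this $i$, a change of measure gives $P_i^n(E_i)\ge e^{-(1+2\eta/3)t_i}/(2m)$, which suffices for large $t$. ∎

*Proof of Theorem 3.1.* (i) Take $\lambda\ge4/\eta$ large enough for Lemma 3.2(i), with $m=d+1$ and $\eta/2$ in place of $\eta$. Let
$$\Gamma(Q)=\bigcap\{A_i:nK_\lambda(Q,P_i)<(1-\eta/2)t_i\},$$
where an intersection of no sets is $\mathbb R^d$. By the lemma and (3.1), any $d+1$ of these sets have a common point. By Helly's theorem, $\Gamma(Q)\ne\emptyset$. Since $K_\lambda(\cdot,P_i)$ is continuous, $\Gamma$ has a closed graph, so its point of least norm is measurable in $Q$.

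Let $T_n$ be this point for $Q=\hat Q_n$. If $T_n\notin A_i$ and $C$ is large, then
$$nK_\lambda(\hat Q_n,P_i)\ge(1-\eta/2)t_i>(1+1/\lambda)(1-\eta)t_i+C_\lambda D .$$
Theorem 2.2 gives the assertion.

(ii) If no $\Phi$ exists, then for some $Q$ the sets $A_i$ with $nK(Q,P_i)\le t_i$ have no common point. By Helly's theorem, the same is true of $d+1$ of them. The corresponding events $\{T_n\notin A_i\}$ cover the sample space, which contradicts Lemma 3.2(ii). ∎

*Proof of Theorem 3.2.* We use a standard core-set inequality [cf. Bădoiu and Clarkson (2008)]: for a subset $B$ of a Hilbert space,
$$\sqrt{1-1/m}\,\operatorname{rad}B\le\sup\{\operatorname{rad}B':B'\subset B,\ \#B'\le m\}.\tag{3.3}$$
By weak compactness of balls, it is enough to check this for finite $B$. By the minimax theorem, $(\operatorname{rad}B)^2$ is then the largest variance of a probability measure on $B$. The empirical law of $m$ draws from that measure has expected variance $(1-1/m)(\operatorname{rad}B)^2$, which proves (3.3).

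Choose $m$ with $\sqrt{1-1/m}\ge1/(1+\eta)$. We apply Lemma 3.2 with all $t_i$ equal, and with $(t_i/(2L),2L)$ in place of $(t,L)$.

For the upper bound, let $\hat B=\{\theta(P):P\in\mathcal P,\ nK_\lambda(\hat Q_n,P)<(1+\eta/2)t\}$. For large $\lambda$, Lemma 3.2(i), with $\eta/3$, shows that any $m$ points of $\hat B$ have radius at most $\omega((1+\eta)t/n)$. By (3.3), $\operatorname{rad}\hat B$ is at most the right side of (3.2). For any larger $r$, let $T_n$ be the first point of a fixed dense sequence that is within distance $r$ of all of $\hat B$. Theorem 2.2 shows that $\theta(P)\in\hat B$ with probability at least $1-e^{-t}$, provided $\lambda$ and then $C$ are large.

For the lower bound, let $r$ be smaller than the left side of (3.2). By (3.3), there are $Q$ and $P_1,\dots,P_m\in\mathcal P$ such that $nK(Q,P_i)\le(1-\eta)t$ and no ball of radius $r$ contains all the $\theta(P_i)$. Apply Lemma 3.2(ii) to the events $\{\|T_n-\theta(P_i)\|>r\}$. ∎

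**Remark 3.1.** (1) The minimum over $Q$ of $\max\{K(Q,P),K(Q,P')\}$ is the Chernoff information
$$\operatorname{Ch}(P,P')=\sup_{0<\alpha<1}\Big(-\log\int p^\alpha (p')^{1-\alpha}\Big);$$
see van Erven and Harremoës (2014). For a real parameter, therefore,
$$\omega(s)=\tfrac12\sup\{|\theta(P)-\theta(P')|:\operatorname{Ch}(P,P')\le s\}.\tag{3.4}$$
Thus the two-point bound is sharp, including its constant, with no convexity of the model or linearity of the parameter. For a fixed finite set of laws, the exponent in Lemma 3.2(ii) appears in Mishra, Nussbaum and Wilde (2024).

(2) Puhalskii and Spokoiny (1998) also reduce estimation to a deterministic problem. They assume a large deviation principle for the experiments and pass to a limit. Theorems 3.1 and 3.2 need no limit experiment, and their constants do not depend on the model.

(3) The condition $t\ge CD$ is necessary up to the value of $C$. Draw two sets of $N=100\cdot2^m$ independent points $\xi$ from $\mathcal N(0,I_m)$. Let $\mathcal P$ consist of the laws $\mathcal N(\xi/\sqrt n,I_m)$, and let $\theta\in\{0,1\}$ indicate the set. We may take $D=m+8$.

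For each set, the uniform mixture of the laws of $n^{-1/2}\sum_sX_s$ has expected $\chi^2$-divergence $(2^m-1)/N$ from $\mathcal N(0,2I_m)$. So with probability at least $1/2$, the two mixtures are within $0.2$ in total variation. The probability that the two sets come within squared distance $m/50$ is at most $N^2(e/100)^{m/2}$, which tends to zero. For large $m$ we thus obtain a model with $\omega(s)=0$ for $ns<m/400$, but $r_n(t)\ge1/2$ for all $t\ge1$.

## 4. Optimal moderate deviations of estimators

We now fix the model and let $n$ grow. Suppose that $\mathcal P$ has dimension at most $D_n=o(n)$ at sample size $n$, and let $a_n>0$ satisfy
$$a_n^2/D_n\to\infty,\qquad \delta_n:=a_n/\sqrt n\to0.\tag{4.1}$$
A function $g\in L^2(P)$ with $Pg=0$ is a *score* at $P$ if there are laws $P_\delta\in\mathcal P$ with $(\sqrt{p_\delta}-\sqrt p)/\delta\to g\sqrt p/2$ in $L^2(\mu)$ as $\delta\downarrow0$. LDP stands for large deviation principle.

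### 4.1. Moderate deviations for Hellinger differentiable functionals

Fix $P\in\mathcal P$, $\theta\in\mathbb R^d$ and $\psi\in L^2(P)^d$ with $P\psi=0$. Put
$$\Sigma=P\psi\psi^\top,\qquad I(x)=\sup_u\big(u^\top x-\tfrac12u^\top\Sigma u\big).$$
Let $\Phi_n:\mathcal M\to\mathbb R^d$ be measurable maps such that, whenever $H(Q_n,P)\to0$,
$$\Phi_n(Q_n)=\theta+2\int\psi\sqrt p\,(\sqrt{q_n}-\sqrt p)+o\big(H(Q_n,P)+n^{-1/2}\big).\tag{4.2}$$

**Theorem 4.1.** *Under (4.1) and (4.2), the sequence $\frac{\sqrt n}{a_n}(\Phi_n(\hat Q_n)-\theta)$ satisfies under $P$ the large deviation upper bound with speed $a_n^2$ and rate function $I$. If every $u^\top\psi$ is a limit of scores in $L^2(P)$, it satisfies the full LDP.*

*Proof.* Fix $s>0$. Apply Theorem 2.2 with $t=sa_n^2$ and with $\lambda$ tending slowly to infinity. With probability at least $1-e^{-sa_n^2}$, there is $G_n$ such that
$$K(G_n,P)\le(s+o(1))\delta_n^2,\qquad H(G_n,\hat Q_n)=o(\delta_n),$$
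where the error terms are deterministic. Along any sequence of such outcomes, (4.2) gives
$$x_n:=\frac{\Phi_n(\hat Q_n)-\theta}{\delta_n}=\frac2{\delta_n}\int\psi\sqrt p\,(\sqrt{g_n}-\sqrt p)+o(1),$$
and $x_n$ is bounded.

Let $\varphi$ be bounded with $P\varphi=0$. The identity $2\sqrt p(\sqrt g-\sqrt p)=g-p-(\sqrt g-\sqrt p)^2$ and the entropy inequality give
$$\frac2{\delta_n}\int\varphi\sqrt p\,(\sqrt{g_n}-\sqrt p)\le\frac{K(G_n,P)+\log Pe^{\delta_n\varphi}}{\delta_n^2}+o(1)\le s+\tfrac12P\varphi^2+o(1).$$
Since $H(G_n,P)=O(\delta_n)$, the resulting bound extends to $\varphi=u^\top\psi$ by approximation in $L^2(P)$. Every limit point of $x_n$ therefore lies in $\{I\le s\}$. For a closed set $F$ with $\inf_FI>s$, it follows that $P^n(x_n\in F)\le e^{-sa_n^2}$ for large $n$. This proves the upper bound.

For the lower bound, let $g$ be a score with path $P_\delta$, and write $P_{(n)}=P_{\delta_n}$. For $\kappa>0$, let $E_n=\{H(\hat Q_n,P_{(n)})\le\kappa\delta_n\}$. On $E_n$,
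$$|x_n-P\psi g|\le2\kappa(P|\psi|^2)^{1/2}+o(1).$$
By (2.5) and (2.6), $P_{(n)}^n(E_n^c)\le e^{-\kappa^2a_n^2/5}$ for large $n$.

The entropy $K(P_{(n)},P)$ may be infinite, so we pass through an intermediate law. Choose $\varphi_n\to g$ in $L^2(P)$ with $P\varphi_n=0$ and $\delta_n\|\varphi_n\|_\infty\to0$, and let $M_n$ have density $(1+\delta_n\varphi_n)p$. Then $H(M_n,P_{(n)})=o(\delta_n)$, and
$$e^{-o(a_n^2)}=\big(1-\tfrac12H^2(M_n,P_{(n)})\big)^n\le M_n^n(E_n)^{1/2}+P_{(n)}^n(E_n^c)^{1/2}.$$
Hence $M_n^n(E_n)\ge e^{-o(a_n^2)}$. For $b>1$, Hölder's inequality gives
$$M_n^n(E_n)\le P^n(E_n)^{1-1/b}\{P(1+\delta_n\varphi_n)^b\}^{n/b}.$$
Therefore $\liminf a_n^{-2}\log P^n(E_n)\ge-bPg^2/2$. Let $b\downarrow1$, take $\kappa$ small, and let $g$ approach $u^\top\psi$. This gives the lower bound on each neighborhood of $\Sigma u$. These are all the points at which $I$ is finite. ∎

### 4.2. Moderate deviations for semiparametric models

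Let $\theta:\mathcal P\to\mathbb R^d$. We use the following conditions.

(C1) $\mathcal P$ is totally bounded in Hellinger distance.

(C2) For each $P\in\mathcal P$ there is $\psi_P\in L^2(P)^d$ with $P\psi_P=0$ such that, as $P'\to P$ in $\mathcal P$,
$$\theta(P')-\theta(P)=2\int\psi_P\sqrt p\,(\sqrt{p'}-\sqrt p)+o(H(P',P)).$$
The map $P\mapsto\psi_P\sqrt p$ is continuous into $L^2(\mu)^d$.

Call $P$ a *regular point* if every $u^\top\psi_P$ is a limit of scores. Then $\psi_P$ is the efficient influence function, and $\Sigma_P=P\psi_P\psi_P^\top$ is the information bound [Bickel, Klaassen, Ritov and Wellner (1993)].

**Theorem 4.2.** *Under (C1) and (C2) there is one sequence of estimators $T_n$ with the following property. At every regular point $P$, and for every sequence satisfying (4.1), $\frac{\sqrt n}{a_n}(T_n-\theta(P))$ satisfies the LDP with speed $a_n^2$ and rate function $\sup_u(u^\top x-\frac12u^\top\Sigma_Pu)$. If the largest eigenvalue $\sigma_P^2$ of $\Sigma_P$ is positive, then*
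$$\lim_{r\downarrow0}\limsup_{n\to\infty}\frac1{nr^2}\log P^n(|T_n-\theta(P)|>r)=-\frac1{2\sigma_P^2},\tag{4.3}$$
*and the same holds with $\liminf$.*

*Proof.* For $Q\in\mathcal M$, let $\tilde P$ be the first element of a fixed dense sequence in $\mathcal P$ with $H(Q,\tilde P)\le H(Q,\mathcal P)+1/n$. Define
$$\Phi_n(Q)=\theta(\tilde P)+2\int\psi_{\tilde P}\sqrt{\tilde p}\,(\sqrt q-\sqrt{\tilde p}),\qquad T_n=\Phi_n(\hat Q_n).$$
Since $H(\tilde P,P)\le2H(Q,P)+1/n$, condition (C2) implies (4.2) at every $P\in\mathcal P$. Theorem 4.1 gives the LDP.

Suppose that either form of (4.3) fails. Then there are $r_j\downarrow0$ and increasing $n_j$, with $n_jr_j^2\ge jD_{n_j}$, along which the normalized logarithm stays away from $-1/(2\sigma_P^2)$. Put $a_{n_j}=r_j\sqrt{n_j}$, and $a_n=(nD_n)^{1/4}$ for the other $n$. This sequence satisfies (4.1) and contradicts the LDP. ∎

**Remark 4.1.** (1) The rate function is optimal. The lower bound argument in Theorem 4.1 applies to any estimator whose error, under each of the alternatives $P_{(n)}$ and for each $\kappa>0$, exceeds $\kappa\delta_n$ with probability at most $e^{-ca_n^2}$ for some $c>0$.

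(2) At the scale of the central limit theorem, information bounds need not be attainable [Ritov and Bickel (1990)]. Theorem 4.2 attains them in Bahadur's sense with no rate condition on the nuisance parameter. For example, consider $\theta=\int p^2$ over the densities on $[0,1]$ with $p\ge1/2$ and $|p(x)-p(y)|\le|x-y|^\beta$, where $0<\beta\le1$. Conditions (C1) and (C2) hold with $\psi_P=2(p-\theta)$. Yet no estimator is uniformly $\sqrt n$-consistent when $\beta<1/4$ [Bickel and Ritov (1988)].

### 4.3. Moderate deviations for parametric models

**Theorem 4.3.** *Let $\vartheta\mapsto\sqrt{p_\vartheta}$ be injective and continuously differentiable from an open subset of $\mathbb R^d$ into $L^2(\mu)$, with nonsingular Fisher information $J(\vartheta)$. Let $\Theta$ be a compact subset of its domain. There is one sequence of estimators $T_n$ such that, at every interior point $\vartheta$ of $\Theta$ and for all $a_n\to\infty$ with $a_n/\sqrt n\to0$, the sequence $\frac{\sqrt n}{a_n}(T_n-\vartheta)$ satisfies the LDP with speed $a_n^2$ and rate function $\frac12x^\top J(\vartheta)x$.*

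*Proof.* By compactness, $H(P_\vartheta,P_{\vartheta'})\asymp|\vartheta-\vartheta'|$ on $\Theta$, so $D_n$ can be taken constant. Condition (C2) holds with $\psi=J(\vartheta)^{-1}\dot\ell_\vartheta$, where $\dot\ell_\vartheta$ is the score vector. Interior points are regular, and Theorem 4.2 applies. ∎

**Remark 4.2.** Applied to the likelihood equation, Theorem 4.7 of Gao and Zhao (2011) requires
$$a_n^{-2}\log\big\{nP\big(\textstyle\sup_{\vartheta'}|\dot\ell_{\vartheta'}(X)|\ge\sqrt n\,a_n\big)\big\}\to-\infty,$$
with the supremum over a neighborhood of $\vartheta$. When $a_n$ is a power of $n$, this forces a stretched exponential moment. Theorem 4.3 needs only the second moment that defines $J$. It covers, for instance, the gamma location family with any shape parameter greater than two, whose score has a polynomial tail.

### 4.4. Moderate deviations for a nonregular location model

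Let $f$ be a compactly supported density such that $\sqrt f$ is piecewise Lipschitz, with finitely many pieces and at least one jump. Let $b_j$ and $c_j$ be the left and right limits of $f$ at its jumps, and put
$$\kappa_f=\sup_{0<\alpha<1}\sum_j\big\{\alpha c_j+(1-\alpha)b_j-c_j^\alpha b_j^{1-\alpha}\big\}.$$

**Theorem 4.4.** *For estimating $\vartheta\in[0,1]$ in the model $f(\cdot-\vartheta)$, we have $r_n(t_n)\sim t_n/(2\kappa_fn)$ whenever $t_n\to\infty$ and $t_n/n\to0$.*

*Proof.* Write $f_h=f(\cdot-h)$. Here $H^2(f,f_h)\asymp|h|$ for $|h|\le1$, so the dimension is bounded. Also,
$$1-\int f^\alpha f_h^{1-\alpha}=\int\{\alpha f+(1-\alpha)f_h-f^\alpha f_h^{1-\alpha}\}.$$
The integrand is at most $(\sqrt f-\sqrt{f_h})^2$. It is therefore $O(h^2)$ outside the intervals of length $h$ that follow the jumps. After division by $h$, the integral converges as $h\downarrow0$ to the sum in the definition of $\kappa_f$.

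These functions of $\alpha$ are nonnegative and concave, so their suprema converge as well. Thus $\operatorname{Ch}(f,f_h)\sim\kappa_f|h|$, and (3.4) gives $\omega(s)\sim s/(2\kappa_f)$. Theorem 3.2 completes the proof. ∎

## 5. Application: Statistical hypothesis testing

Let $\mathcal P$ have dimension at most $D$, and consider
$$H_0:P\in\mathcal P_0\qquad\text{against}\qquad H_1:P\in\mathcal P\setminus\mathcal P_0,$$
where $\mathcal P_0\subset\mathcal P$ is arbitrary. For multinomial models, Hoeffding (1965) found a test whose Type II error exponent is optimal at all alternatives simultaneously. The next theorem gives such a test in any model, including the moderate zone, where the alternatives may approach $\mathcal P_0$. Put
$$e(P,s)=\inf\{K(Q,P):K(Q,P_0)\le s\text{ for some }P_0\in\mathcal P_0\}.$$

**Theorem 5.1.** *For $\eta\in(0,1)$ and $L\ge1$ there is $C$ such that the following holds when $CD\le t\le n$.*

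(i) *There is a test with Type I error at most $e^{-(1-\eta)t}$ on $\mathcal P_0$ whose Type II error at each $P\in\mathcal P$ is at most $e^{-(1-\eta)s}$, for every $s\in[t/L,Lt]$ with $s<n\,e(P,t/n)$.*

(ii) *If $s\in[t/L,Lt]$ and $s>n\,e(P,t/n)$, then every test with Type I error at most $e^{-(1+\eta)t}$ on $\mathcal P_0$ has Type II error greater than $e^{-(1+\eta)s}$ at $P$.*

*Proof.* Take the triples $(P_0,\{0\},t)$ for $P_0\in\mathcal P_0$, together with the triples $(P,\{1\},s)$ for all pairs $(P,s)$ in (i). Let $\Phi(Q)=0$ if $nK(Q,P_0)\le t$ for some $P_0\in\mathcal P_0$, and $\Phi(Q)=1$ otherwise. Then (3.1) holds. Apply Theorem 3.1(i) with $(t/L,L^2)$ in place of $(t,L)$, and reject $H_0$ when $T_n>1/2$.

In (ii), there are $Q$ and $P_0\in\mathcal P_0$ with $nK(Q,P_0)\le t$ and $nK(Q,P)\le s$. Apply Lemma 3.2(ii) to the rejection and acceptance regions. ∎

## 6. Concluding remarks

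One estimator $\hat Q_n$ obeys Sanov's bound in Hellinger distance on all scales above the dimension of the model. On these scales, optimal estimation and testing reduce to deterministic problems about relative entropy. Differentiability is needed only to identify the resulting exponent as a quadratic form.

The results have three limits. They concern the estimators constructed here, and make no claim about maximum likelihood. The construction uses a finite net and large constants, so it is not a practical algorithm in high dimension. Finally, in infinite-dimensional models the zone $1\ll t\lesssim D_n$ is not covered. Remark 3.1(3) shows that the formula for the optimal radius can fail there. For particular functionals, such as those treated by Gao and Zhao (2011), Gaussian moderate deviations do hold throughout that zone.

## Appendix: Proof of the Sanov theorem in Hellinger distance

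In Steps 1–3, $k\ge2$ is fixed, $\eta=e^{-2k}/(3k)$, and $C$ denotes constants depending only on $k$.

*Step 1.* We replace the likelihood ratios in Theorem 2.1 by bounded functions, in the spirit of the robust tests of Le Cam and Birgé. To each tuple $(P_1,\dots,P_k)$ with affinity $\rho$ we attach positive functions $f_1,\dots,f_k$, which are permuted along with the tuple, such that
$$\frac1k\sum_j\log f_j\ge\Big(1-\frac1k\Big)\min(-\log\rho,\,2k)\quad\text{everywhere},\tag{A.1}$$
$$\int f_j\,dP\le\exp\{-\eta(1-\rho)+CH^2(P,P_j)\}\quad\text{for all }P\in\mathcal M.\tag{A.2}$$

Let $\Delta=\{x\in[0,\infty)^k:\sum_jx_j=k\}$ and $g(x)=\prod_jx_j^{1/k}$. Replace $x_i$ and $x_j$ by $\sqrt{x_ix_j}$ and apply the arithmetic–geometric mean inequality. This gives
$$1-g(x)\ge k^{-1}(\sqrt{x_i}-\sqrt{x_j})^2,\qquad x\in\Delta.\tag{A.3}$$
In particular, $|x-\mathbf 1|^2\le C(1-g(x))$.

Put $y=(1-\gamma)x+\gamma\mathbf 1$. We can fix $\gamma\in(0,1)$, depending only on $k$, so that
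$$g(y)-g(x)\le\eta(1-g(x))\quad\text{on }\Delta.$$
Indeed, near $\mathbf 1$ the derivative of $g$ along $\Delta$ is $O(|x-\mathbf 1|)$, so the left side is $O(\gamma|x-\mathbf 1|^2)$. Away from $\mathbf 1$, the function $1-g$ is bounded below and $g$ is uniformly continuous.

Let $r_j=g(y)/y_j$. Then $\prod_jr_j=1$ and $\gamma/k\le r_j\le1/\gamma$. Moreover,
$$\frac1k\sum_jr_jx_j\le g(y),\qquad x_j(r_j-1)^2\le C(1-g(x)).$$
The first inequality follows from concavity of $s\mapsto s/((1-\gamma)s+\gamma)$. The second holds because $r_j$ is Lipschitz on $\Delta$ and equals one at $\mathbf 1$.

Now let $\bar p=k^{-1}\sum_jp_j$ and substitute $x_j=p_j/\bar p$, with $x=\mathbf 1$ where $\bar p=0$. Integration against $\bar p$ gives
$$\frac1k\sum_j\int r_jp_j\le\rho+\eta(1-\rho),\qquad\int(r_j-1)^2p_j\le C(1-\rho).$$
For any $P$, the Cauchy–Schwarz inequality then yields
$$\int r_j(p-p_j)=\int(r_j-1)\big\{2\sqrt{p_j}(\sqrt p-\sqrt{p_j})+(\sqrt p-\sqrt{p_j})^2\big\}\le\eta(1-\rho)+CH^2(P,P_j).$$
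Define
$$b_j=\int r_jp_j+\eta(1-\rho),\qquad f_j=e^{-\eta(1-\rho)}r_j/b_j .$$
Since $b_j\ge\gamma/k$, (A.2) follows. By concavity of the logarithm,
$$\frac1k\sum_j\log f_j\ge\phi(\rho):=-\eta(1-\rho)-\log\{\rho+2\eta(1-\rho)\}.$$
For $\rho\ge e^{-2k}$, we have $\phi(\rho)\ge-\log\rho-3\eta e^{2k}(1-\rho)\ge(1-1/k)(-\log\rho)$. Since $\phi$ is decreasing on $[0,1]$, this proves (A.1).

*Step 2.* Let $\bar R_k=\min(R_k,2k)$. We claim that, for all $Q,P,S\in\mathcal M$,
$$(1-1/k)\bar R_k(Q,P)\le\bar R_k(Q,S)+CH^2(P,S).\tag{A.4}$$
Take the functions $f_j$ attached to $(P,Q,\dots,Q)$, whose affinity is $e^{-R_k(Q,P)/k}$. Hölder's inequality and (A.2) give
$$\int(f_1s)^{1/k}\prod_{j\ge2}(f_jq)^{1/k}\le e^{CH^2(P,S)}.$$
By (A.1), the logarithm of the left side is at least
$$(1-1/k)\min\{R_k(Q,P)/k,\,2k\}-R_k(Q,S)/k .$$
This proves (A.4) when $R_k(Q,S)\le2k$. In the other case (A.4) is immediate.

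*Step 3.* We construct an estimator for fixed $k$. Let $\mathcal S$ be the net in (2.4). For $S\in\mathcal S$, put
$$U_k(S)=\max_{S_2,\dots,S_k\in\mathcal S}\ \sum_{i=1}^n\log f_1(X_i),$$
where $f_1$ is attached to $(S,S_2,\dots,S_k)$.

Integrating (A.3) gives $1-\rho\ge k^{-2}\sum_{j\ge2}H^2(S,S_j)$. If $H(P,S)\le\varepsilon$, then (A.2) and $n\varepsilon^2=D$ imply
$$E_Pe^{U_k(S)}\le e^{CD}\Big(\sum_{S'\in\mathcal S}e^{-\eta nH^2(S,S')/k^2}\Big)^{k-1}.$$
By (2.4) and $D\ge1$, the sum is at most
$$2^D+\sum_{j\ge2}(j+1)^De^{-\eta j^2D/k^2}\le\Big(2+\sum_{j\ge2}(j+1)e^{-\eta j^2/k^2}\Big)^D.$$
Consequently there is $c_k>0$, depending only on $k$, such that
$$E_Pe^{U_k(S)}\le e^{c_kD}\qquad\text{whenever }H(P,S)\le\varepsilon.\tag{A.5}$$

Set $u_S=U_k(S)/\{n(1-1/k)\}$. By (A.1), every tuple from $\mathcal S$ satisfies
$$\frac1k\sum_ju_{S_j}\ge\min(-\log\rho,\,2k).$$
Hence the laws with $u_S<2k$ satisfy (2.1). Let $\hat Q^{(k)}$ be the law that Lemma 2.1 assigns to them, or a fixed law if there are none. Then
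$$\bar R_k(\hat Q^{(k)},S)\le u_S\qquad\text{for all }S\in\mathcal S.\tag{A.6}$$

*Step 4.* It remains to choose $k$ from the data. Define
$$V(S)=\sup_{k\ge2}\big(U_k(S)-(c_k+k)D\big)_+ .$$
If $H(P,S)\le\varepsilon$, then (A.5) and Markov's inequality give
$$P^n(V(S)>t)\le\sum_{k\ge2}e^{-t-k}\le e^{-t}.\tag{A.7}$$
By (2.5), $K_{k-1}\le\bar R_k$. Combining this with (A.4) and (A.6), we find increasing constants $B_k\ge1$ such that, for all $k\ge2$, $S\in\mathcal S$ and $P\in\mathcal M$ with $H(P,S)\le\varepsilon$,
$$nK_{k-1}(\hat Q^{(k)},P)\le(1-1/k)^{-2}\{V(S)+B_kD\}.\tag{A.8}$$

Let $S_*$ minimize $V$ over $\mathcal S$, and put $v=V(S_*)$, which is almost surely finite. Let $\hat k$ be the largest $k\ge2$ with $kB_kD\le v$, or $\hat k=2$ if there is none. Define
$$\hat Q_n=\hat Q^{(\hat k)}.$$

Fix $P\in\mathcal P$ and $S\in\mathcal S$ with $H(P,S)\le\varepsilon$. Given $\lambda\ge1$, choose an integer $j=j(\lambda)$ with
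$$j-1\ge2\lambda,\qquad(1+1/j)(1-1/j)^{-2}\le1+1/\lambda .$$

If $\hat k\ge j$, then $B_{\hat k}D\le V(S)/\hat k$, and (A.8) gives
$$nK_\lambda(\hat Q_n,P)\le(1+1/\lambda)V(S).$$

If $\hat k<j$, then $v<jB_jD$. Apply (A.8) with both $P$ and $S$ equal to $S_*$, and use (2.5). This shows that $nH^2(\hat Q^{(k)},S_*)\le8(j+1)B_jD$ for all $k\le j$, and hence that $nH^2(\hat Q_n,\hat Q^{(j)})\le32(j+1)B_jD$. The triangle inequality and (A.8) now give
$$\begin{aligned}nK_\lambda(\hat Q_n,P)&\le nK_{2\lambda}(\hat Q^{(j)},P)+2\lambda nH^2(\hat Q_n,\hat Q^{(j)})\\&\le(1+1/\lambda)V(S)+\{2+64\lambda(j+1)\}B_jD .\end{aligned}$$

Take $C_\lambda=\{2+64\lambda(j+1)\}B_j$. In both cases, (2.6) holds for all $\lambda$ on the event $\{V(S)\le t\}$. By (A.7), this event has probability at least $1-e^{-t}$. ∎
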